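\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\lie#1{\mathfrak{#1}}
\def\hl#1{\widehat{\mathfrak{#1}}}
\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}
\def\bG{{\mathbf G}}\def\bJ{{\mathbf J}}\def\bP{{\mathbf P}}
\def\bS{{\mathbf S}}\def\bA{{\mathbf A}}\def\bU{{\mathbf U}}
\def\bj{{\mathbf j}}\def\cX{{\mathcal X}}
\def\SL{\operatorname{SL}}\def\GL{\operatorname{GL}}
\def\SU{\operatorname{SU}}\def\SO{\operatorname{SO}}
\def\Ad{\operatorname{Ad}}\def\codim{\operatorname{codim}}
\def\Hom{\operatorname{Hom}}

\title{Periods and globalizations of compact homogeneous
CR-manifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

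\begin{abstract}
\noindent
Gilligan and Huckleberry showed that most compact homogeneous
CR-manifolds of codimension at most two finitely cover orbits in complex
homogeneous spaces. Here a necessary and sufficient condition is proved
in every codimension. Each such manifold lies over a compact orbit $N$ in
an algebraic homogeneous space $Y$. All of the manifolds over a given
pair can be globalized up to a finite covering if and only if
$\pi_2(Y,N)$ is finite. The pairs for which this fails are characterized
geometrically, by a short list if the codimension is at most two.
Without any hypothesis, a globalization exists after collapsing a family
of finite unions of tori. A simply connected hypersurface shows that
finite coverings do not suffice, whichever transitive group is used.
\end{abstract}

\section{Introduction}

Let $M=G/H$ be a compact CR-manifold on which a connected Lie group $G$
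acts transitively by CR-automorphisms. The globalization problem asks
whether $M$ is a $G$-orbit in a homogeneous space of the complexified
group $\widehat G$. Rossi's structures on $S^3$ \cite{Ro} show that one
has to allow $M$ to be a finite covering of such an orbit. We then call
$M$ \emph{almost globalizable}.

Gilligan and Huckleberry \cite{GH} study the problem by means of the
$\lie g$-anticanonical fibration $M\to N$, whose base is an orbit in a
projective space. Their general criterion \cite[Theorems 3.1 and 3.2]{GH}
is a sufficient one. It assumes that $G$ is embedded in $\widehat G$,
that the fiber has already been globalized, and that a homotopy
condition holds. Their globalization theorem \cite[Theorem 5.7]{GH}
concerns codimension at most two. It leaves undecided the cases where
$N=\PP_2(\RR)$ or where the 2-dimensional affine quadric is involved.
Our purpose is to remove the restrictions on the codimension, the fiber
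and the group, and to obtain conditions which are also necessary.

In the second section we embed $N$ in an algebraic homogeneous space
$Y$. In high codimension the obvious orbit in projective space is not
always the right choice, and we replace it by a bundle over it.

In the third section we show that the fiber is always almost
globalizable, and attach a group $\Pi$ of periods to $M$.
Theorem \ref{main} then gives three results in every codimension.
The manifold $M$ is almost globalizable if and only if $\Pi$ is discrete.
This is the case whenever $\pi_2(Y,N)$ is finite. In all cases $M$ has an
equivariant CR-map to a complex homogeneous space whose fibers are finite
unions of tori.

The fourth section contains the converse and its geometric meaning.
By Theorem \ref{models} the following are equivalent:
\begin{itemize}
\item Every compact homogeneous CR-manifold over $(N,Y)$ is almost
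globalizable.
\item The group $\pi_2(Y,N)$ is finite.
\item The pair fibers over no real flag manifold and no Shilov boundary,
and a certain orbit $\Sigma$ of a compact linear group has finite
fundamental group.
\end{itemize}

In the fifth section we list the exceptions in codimension at most two
(Theorem \ref{codim2}). The cases left open in \cite{GH} carry true
obstructions, and so do certain spheres. Up to this point the group $G$
is kept fixed. One might hope that a better choice of $G$ always makes
$M$ almost globalizable. Theorem \ref{example} disproves this with a
hypersurface structure on $S^3\times S^3\times S^3$.

We close with some comments on earlier work. The anticanonical fibration
and the study of the hypersurface case go back to \cite{AHR} and
\cite{R}. The idea of comparing the fundamental groups of the real and
complex isotropy groups is Condition (C) of \cite{GH}. The fiber is
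treated in \cite[Theorem 2.7]{GH}, following \cite{R}, when its
codimension is at most two. We use the structure theorem
\cite[Theorem 4.1]{GH}, but none of the classification results of that
paper. In higher codimension, Altomani, Medori and Nacinovich \cite{AMN}
globalize the $\lie n$-reductive structures of compact groups, and Kaup
and Zaitsev \cite{KZ} construct finite coverings of Rossi type.

\section{Basics on homogeneous CR-manifolds}

\subsection{The universal map}

Throughout, $M=G/H$ is compact and $G$ is connected and simply connected.
The action need not be effective. Let $\widehat G$ be the simply connected
complex group with Lie algebra $\hl g=\lie g\otimes\CC$. The natural
homomorphism $\iota:G\to\widehat G$ need not be injective. (The algebra
$\lie g+i\lie g$ of vector fields used in \cite{GH} is the quotient of
$\hl g$ by an ideal which acts trivially. This does not affect the
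problem.)

The CR-structure is given by the preimage $\lie q\subset\hl g$ of
$T^{0,1}_{eH}M$. This is a complex subalgebra which is normalized by $H$
and satisfies $\lie q\cap\lie g=\lie h$, and every such subalgebra defines
an invariant structure. Let $Q\subset\widehat G$ be the corresponding
connected subgroup, which may not be closed.

Define $\widehat H$ to be the smallest closed complex subgroup of
$\widehat G$ containing $\iota(H)Q$. Every equivariant CR-map from $M$ to
a complex $\widehat G$-manifold factors through the \emph{universal map}
\[
\varphi:M\longrightarrow\widehat G/\widehat H .
\]
It is a generic CR-immersion exactly when $\hl h=\lie q$, and it is then a
finite covering of its image. In that case $M$ is \emph{almost
globalizable}. If in addition $\varphi$ is injective, $M$ is
\emph{globalizable}.

\subsection{Projective models}

Let $\bG=R_0^\CC\times\bS$, where $R_0$ is a compact torus and $\bS$ is a
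simply connected semisimple algebraic group defined over $\RR$. Let
$G_0=R_0\times\bS(\RR)$. This is a connected real form of $\bG$.

\bigskip\noindent
{\bf Definition:} A \emph{projective model} is a pair $(N,Y)$, where
$Y=\bG/\bJ$ with $\bJ$ a complex algebraic subgroup, and where the orbit
$N=G_0.o=G_0/J_0$ of the neutral point is compact.

\bigskip\noindent
By Chevalley's theorem $Y$ is an orbit in a projective space. The group
$J_0$ has finitely many components. We write $\bj$ for the Lie algebra
of $\bJ$.

Suppose that $\lie g\to\lie g_0$ is a homomorphism whose image contains
$[\lie g_0,\lie g_0]$, and that $G$ thereby acts transitively on $N$.
Denote by $\rho$ both the induced map $\widehat G\to\bG$ and its
differential. The normal subgroup $\rho(\widehat G)$ has an open orbit in
$Y$ and is therefore transitive. Thus $N=G/J$ and
$Y=\widehat G/\widehat J$, with $J=\iota^{-1}(\widehat J)$.

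\bigskip\noindent
{\bf Definition:} In this situation $M$ \emph{lies over} $(N,Y)$ if
$H\subset J$ and both $\lie q$ and $\lie q+\lie j^\CC$ are ideals
of $\hl j$.

\bigskip\noindent
Since $\codim M=\dim_\RR\hl g/(\lie q+\lie g)$, we then have
\begin{equation}\label{codim}
\codim M=\codim_YN+\dim_\RR\hl j/(\lie q+\lie j).
\end{equation}

Let $x_0$ be the Pl\"ucker point of the subspace $\lie q\subset\hl g$.
The $\lie g$-anticanonical fibration is the map $M\to G.x_0$.

\begin{proposition}\label{base}
Every compact homogeneous CR-manifold lies over a projective model
$(N,Y)$ in which $N$ is the base of its $\lie g$-anticanonical fibration.
\end{proposition}

\begin{proof}
Let $\PP(V)$ be the linear hull of $N=G.x_0$. By \cite[Theorem 4.1]{GH}, a
closed connected subgroup of $\operatorname{PGL}(V)$ with a compact orbit
spanning $\PP(V)$ has a compact central torus as its radical. Hence the
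closure of the image of $G$ is finitely covered by a group $G_0$ as above,
and $\bG$ acts algebraically on $\PP(V)$. The image of $G$ in $G_0$ is
dense, so the image of $\lie g$ contains $[\lie g_0,\lie g_0]$.

Let $J_0$ be the stabilizer of $x_0$ in $G_0$. Given $g\in J_0$, choose
$g_n\in G$ whose images tend to $g$. Then $\Ad(g_n)\lie q\to\lie q$, and
applying $\rho$ gives $\rho(\lie q)\subset\Ad(g)\rho(\lie q)$. So $J_0$
normalizes $\rho(\lie q)$, and $\lie e=\rho(\lie q)+\lie j_0^\CC$ is a
subalgebra. Let $\bj$ be its algebraic hull, $\bJ^\circ$ the corresponding
connected group, and $\bJ=J_0\bJ^\circ$. As $\bJ$ fixes $x_0$, we have
$\bJ\cap G_0=J_0$, and $\lie q$ is an ideal of $\hl j=\rho^{-1}(\bj)$.
Moreover
\[
[\bj,\bj]=[\lie e,\lie e]\subset\rho(\lie q)+[\lie j_0,\lie j_0]^\CC
\subset\rho(\lie q+\lie j^\CC).
\]
The kernel of $\rho$ in $\hl g$ is the complexification of its kernel in
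$\lie g$, and so lies in $\lie j^\CC$. Therefore $\lie q+\lie j^\CC$
contains $[\hl j,\hl j]$ and is an ideal.
\end{proof}

We call this pair the \emph{reduced anticanonical model} of $M$.

\section{Globalization}

\subsection{Central elements and lattices}

The following lemma allows us to dispense with the assumption
$G\subset\widehat G$. It belongs to the general theory of lattices (for
related questions see \cite{Go}), and we make no claim of priority for it.
The proof uses two known results on a lattice $\Gamma$ in a connected Lie
group $L$.
\begin{itemize}
\item \emph{Borel density} \cite{Da}. In any finite-dimensional real
representation of $L$, the Zariski closure of the image of $\Gamma$
contains the image of every one-parameter subgroup which acts unipotently.
\item \emph{Mostow's lemma} (\cite{Mo2}, see \cite[Theorem 1.3]{Ge}).
If no nontrivial compact factor of a Levi subgroup acts trivially on the
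radical, then $\Gamma$ meets the nilradical in a lattice.
\end{itemize}

\begin{lemma}\label{lattice}
Let $\Gamma$ be a discrete cocompact subgroup of a connected Lie group
$L$, and let $S\subset L$ be a connected semisimple subgroup without
compact factors. If $c\in S$ is central in $L$, then a positive power of
$c$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $\dim L$. We may assume that $L$ is simply connected,
with Levi decomposition $L=R\rtimes S_1$ and $S\subset S_1$.

\medskip\noindent
{\it Step 1.} Let $L_*$ be the normal subgroup generated by $S$. The
identity component of $\overline{L_*\Gamma}$ contains $S$ and meets
$\Gamma$ cocompactly. By induction we may assume that $L_*\Gamma$ is dense
in $L$. The group $L_*$ is generated by one-parameter groups which are
unipotent in every representation. Hence $\Gamma$ and $L$ have the same
Zariski closure in every representation.

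The identity component of the normalizer $D$ of $\Gamma$ centralizes
$\Gamma$. It is therefore the connected center $W$ of $L$. Since
$D/\Gamma$ is compact, $\Gamma W$ is closed and has finite index in $D$.
Replacing $c$ by a power, we assume that $c\in\Gamma W$.

\medskip\noindent
{\it Step 2.} Suppose that $L$ has a nontrivial compact connected
semisimple normal subgroup $C$. Induction applied to $L/C$ gives
$c^n=\gamma s$ with $\gamma\in\Gamma$ and $s\in C$. Then $s$ lies in the
finite group $C\cap D$. If $s^k=e$, then $c^{nk}=\gamma^k$. So we may
assume that there is no such $C$. By Mostow's lemma, $\Gamma$ then meets
the nilradical $U$ in a lattice. The logarithms of its elements span a
$\Gamma$-invariant lattice in $\lie u$, which defines a $\QQ$-structure.

\medskip\noindent
{\it Step 3.} Let $\pi$ be the adjoint representation of $L$ on $\lie u$,
and let $\bA$ be the Zariski closure of $\pi(L)$. By Step 1 it is defined
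over $\QQ$. So is the unipotent normal subgroup $\bU$ with
$\bU(\RR)=\pi(U)$. Since $\Gamma$ acts by integral matrices, its image in
the $\QQ$-group $\bA/\bU[\bA,\bA]$ is discrete. As $L_*$ maps trivially,
this image is also dense in the connected image of $L$. Hence
$\bA=\bU[\bA,\bA]$.

Because $[\lie l,\lie r]\subset\lie u$, the image of $R$ in $\bA/\bU$ is
central. Thus $\bA/\bU$ is perfect with central radical, so it is
semisimple and $\pi(R)\subset\bU$. This means that $R=U$.

Choose a Levi decomposition $\bA=\bU\rtimes\bA_1$ over $\QQ$. After
conjugating $S_1$ by an element of $U$, which does not move $c$, we have
$\pi(S_1)\subset\bA_1$. Then $L_1:=\pi^{-1}(\bA_1)=Z(U)\rtimes S_1$. The
projection $\bA\to\bA/\bA_1\cong\bU$ is a $\QQ$-morphism, so the image of
$\Gamma$ under it has bounded denominators and is closed. Therefore
$\Gamma L_1$ is closed and $\Gamma\cap L_1$ is cocompact in $L_1$. By
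induction we may assume that $L=L_1$. Now $U$ is a vector group, and
complete reducibility gives $L=W\times[L,L]$ with $[L,L]$ perfect.

\medskip\noindent
{\it Step 4.} Let $\Gamma'$ be the projection of $\Gamma$ to $L'=[L,L]$.
By Step 1 it is discrete and cocompact and contains $c$. Given a
homomorphism $\phi:\Gamma'\to\RR$, use a partition of unity to find a
smooth function $f$ on $L'$ with $f(x\gamma)=f(x)+\phi(\gamma)$.
Integration against the invariant probability measure defines a
homomorphism
\[
L'\to\RR,\qquad g\mapsto\int_{L'/\Gamma'}\bigl(f(gx)-f(x)\bigr)\,dx .
\]
It is zero because $L'$ is perfect, and its value at the central element
$c$ is $\phi(c)$. Since $\Gamma'$ is finitely generated, a power of $c$
lies in $[\Gamma',\Gamma']=[\Gamma,\Gamma]\subset\Gamma$.
\end{proof}

\subsection{Globalization of the fiber}

Recall that a connected normal Lie subgroup of a simply connected Lie
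group is closed and simply connected, with simply connected quotient.
Also, every connected Lie subgroup of a simply connected solvable group
is simply connected.

\begin{proposition}\label{fiber}
Let $\widehat L$ be a simply connected complex Lie group and
$\lie l\subset\hl l$ a real subalgebra such that $\lie l+i\lie l$ is an
ideal. Let $L$ be the simply connected group of $\lie l$ and
$\kappa:L\to\widehat L$ the natural map. If $\Gamma\subset L$ is discrete
and cocompact, then $\kappa(\Gamma)$ is discrete. If
$\dim_\RR\lie l/(\lie l\cap i\lie l)\le2$, then $\kappa$ is injective.
\end{proposition}

\begin{proof}
We may assume that $\hl l=\lie l+i\lie l$. Let $I$ be the normal subgroup
of $\widehat L$ belonging to the ideal $\lie l\cap i\lie l$. Then
$\kappa(L)/I$ is a real form of the simply connected group
$\widehat L/I$, i.e., the identity component of the fixed point set of an
involution. So $\kappa(L)$ is closed. If this real form has dimension at
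most two, then $\widehat L/I$ is solvable. In that case $\kappa(L)$ is
simply connected and $\kappa$ is injective.

A Levi decomposition $L=R\rtimes S_1$ induces one,
$\widehat L=\widehat R\rtimes\widehat S_1$, and $\kappa$ is injective on
$R$. Hence $\ker\kappa$ is a discrete central subgroup of $L$ contained in
$S_1$. It is finitely generated, and each of its elements has a power in
the product of the noncompact factors of $S_1$. By Lemma \ref{lattice},
$\Gamma$ has finite index in $\Gamma\ker\kappa$. The latter group is
therefore discrete, and so is its image in $\kappa(L)$.
\end{proof}

\subsection{The period group}

Let $M$ lie over $(N,Y)$. Let $p:\widetilde J\to\widehat J^\circ$ be the
universal covering, and let $\widehat L$ be the simply connected group
with Lie algebra $\hl l=\hl j/\lie q$. The projection
$\lambda:\widetilde J\to\widehat L$ has connected kernel, and $p$ maps
this kernel onto $Q$.

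\bigskip\noindent
{\bf Definition:} The \emph{period group} of $M$ is
$\Pi=\lambda\bigl(p^{-1}(\iota(H)\cap\widehat J^\circ)\bigr)
\subset\widehat L$.

\bigskip\noindent
For example, each $\xi\in\hl j$ with $\exp_{\widehat G}\xi=e$ contributes
the period $\exp_{\widehat L}(\xi+\lie q)$. To study $\Pi$ we introduce
the group
\[
J^\sharp=\{(j,x)\in J\times\widetilde J:\iota(j)=p(x)\},
\]
which covers an open subgroup of $J$. Let $H^\sharp$ be the preimage of
$H$ in it. Regarding $\lambda$ as a map on $J^\sharp$, we have
$\Pi=\lambda(H^\sharp)$.

\begin{lemma}\label{components}
The group $\pi_0(J^\sharp)$ has the same cardinality as $\pi_2(Y,N)$. It
is finitely generated and its center has finite index.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
\pi_1(J)\to\pi_1(\widehat J)\to\pi_0(J^\sharp)\to\pi_0(J)\to
\pi_0(\widehat J).
\]
Since $G$ and $\widehat G$ are 2-connected, its outer maps are
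$\pi_2(N)\to\pi_2(Y)$ and $\pi_1(N)\to\pi_1(Y)$. Comparison with the
sequence of the pair proves the first claim. Finite generation follows
because $\pi_2(Y)$ and $\pi_1(N)$ are finitely generated and virtually
Abelian.

By the five lemma, $\pi_0(J^\sharp)$ is unchanged if $G$ is replaced by
the universal cover of $G_0$. Then $J^\circ\pi_1(G_0)$ has finite index in
$J$. Hence the components of the elements $(z,x)\in J^\sharp$ with
$z\in\pi_1(G_0)$ form a subgroup of finite index. These elements are
central, because $z$ is central in $G$ and $x$ lies over a central element
of $\widehat J^\circ$.
\end{proof}

\begin{theorem}\label{main}
Let $M=G/H$ be a compact homogeneous CR-manifold of any codimension. Let
$(N,Y)$ be a projective model over which it lies, e.g., its reduced
anticanonical model.
\begin{enumerate}
\item The algebra $\lie q$ is an ideal of $\hl h$ with Abelian quotient.
The fibers of the universal map are finite unions of tori.
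\item $M$ is almost globalizable if and only if $\Pi$ is discrete. It is
globalizable if and only if in addition $\iota^{-1}(Q)\subset H$.
\item If $\pi_2(Y,N)$ is finite, then $M$ is almost globalizable. If
moreover $\codim M\le2$, then the covering $M\to\varphi(M)$ has at most
$|\pi_2(Y,N)|$ sheets.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lie l=\lie j/\lie h\subset\hl l$. By assumption $\lie l+i\lie l$ is
an ideal. The simply connected group $L$ covers
$(J^\sharp)^\circ/(H^\sharp)^\circ$, and a component of the fiber $J/H$
has the form $L/\Gamma$ with $\Gamma$ discrete and cocompact. By
Proposition \ref{fiber} the finitely generated group
\[
\Delta:=\kappa(\Gamma)=\lambda\bigl(H^\sharp\cap(J^\sharp)^\circ\bigr)
\]
is discrete. It is normal in $\Pi$, and $\Pi/\Delta$ is a quotient of a
subgroup of $\pi_0(J^\sharp)$.

Let $\Pi^+$ be the smallest closed complex subgroup of $\widehat L$
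containing $\Pi$. We have
$p^{-1}(\iota(H)Q\cap\widehat J^\circ)=\lambda^{-1}(\Pi)$. Therefore
$B=p(\lambda^{-1}(\Pi^+))$ is the smallest closed complex subgroup
containing $\iota(H)Q\cap\widehat J^\circ$. In particular $\iota(H)$
normalizes $B$. The subgroup $\iota(H)B$ of $\widehat J$ meets
$\widehat J^\circ$ in $B$ and so is closed. Thus it equals $\widehat H$,
and
\begin{equation}\label{hull}
\hl h/\lie q=\operatorname{Lie}(\Pi^+).
\end{equation}

(1) By Lemma \ref{components} there is a normal subgroup $\Pi_1$ of finite
index in $\Pi$ with $[\Pi_1,\Pi_1]\subset\Delta$. Consider the closed
subgroups $P\supset\Pi_1$ of $\widehat L$ with $[P,P]\subset\Delta$. The
closure of $\Pi_1$ is one of them. Take one of maximal dimension. Since
$\Delta$ is discrete, $P$ centralizes $P^\circ$, and hence also the
Abelian group $\exp(\lie p+i\lie p)$. The closure of
$P\exp(\lie p+i\lie p)$ is again one of our subgroups, so $P$ is complex.

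It follows that the smallest closed complex subgroup $P_1$ containing
$\Pi_1$ has Abelian Lie algebra. It is normalized by $\Pi$, so
$\Pi^+=\Pi P_1$ is a finite extension of it. By (\ref{hull}),
$\hl h/\lie q$ is Abelian. The fiber of $\varphi$ is the compact space
$H^+/H$, where $H^+=\iota^{-1}(\widehat H)$. Since $\lie h^+/\lie h$
embeds in $\hl h/\lie q$, its components are tori.

(2) By (\ref{hull}), $\hl h=\lie q$ if and only if $\Pi$ is discrete. In
that case $\widehat H=\iota(H)Q$, and so $H^+=H\,\iota^{-1}(Q)$.

(3) If $\pi_2(Y,N)$ is finite, then $\Delta$ has finite index in $\Pi$,
and $\Pi$ is discrete. If $\codim M\le2$, then (\ref{codim}) and
Proposition \ref{fiber} show that $\kappa$ is injective. The kernel of
$\lambda$ on $J^\sharp$ then meets $(J^\sharp)^\circ$ in
$(H^\sharp)^\circ$. This kernel projects onto $\iota^{-1}(Q)$, whence
$[H^+:H]\le|\pi_0(J^\sharp)|$.
\end{proof}

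\noindent
{\bf Example.} In (3) one cannot simply take $Y$ to be the orbit
$\widehat G.x_0$ in projective space. Let $M=G=\SU_3\times\SU_3$ and
$\lie q=\CC(z,\sqrt2\,z)$, where $z$ is conjugate to
$\operatorname{diag}(2,-1,-1)$ and is not a normal matrix. Then
$\widehat G.x_0=(\SL_3(\CC)/\GL_2(\CC))^2$ is the square of the tangent
bundle of $\PP_2$, and $N$ is the square of a sphere bundle in it. Thus
$\pi_2(\widehat G.x_0,N)=\pi_1(S^3\times S^3)=0$. However, $Q$ is not
closed, and so $M$ is not almost globalizable.

\section{Obstructions in the projective case}

In this section we fix a projective model $(N,Y)$ and determine when
$\pi_2(Y,N)$ is finite.

Let $\lie g_0=\lie k\oplus\lie a\oplus\lie n$ be an Iwasawa decomposition,
with maximal compact subgroup $K$ and Cartan involution $\theta$. If an
endomorphism $\xi$ has real eigenvalues, then
$\lim_{t\to\infty}\exp(t\xi)x$ exists for every point $x$ of projective
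space and is a fixed point. Applying this along a flag of ideals of
$\lie a+\lie n$, we find a fixed point of this algebra in $N$. We may
therefore assume that
\[
J_0=K_o\exp(\lie a)\exp(\lie n),\qquad N=K/K_o,\qquad K_o:=K\cap J_0 .
\]

\subsection{Characters and elliptic bundles}

By a character of a Lie algebra we mean a homomorphism to $\CC$. Let
$\cX=\cX(N,Y)$ be the vector space of pairs $(\chi,\psi)$ such that
\begin{itemize}
\item $\chi$ is a complex linear character of $\bj$ which vanishes on the
Lie algebra of the unipotent radical, or equivalently on all nilpotent
elements;
\item $\psi$ is a character of $\lie k$ which vanishes on the Lie algebra
of $R_0$;
\item $\chi=\psi$ on $\lie k_o$.
\end{itemize}
We also regard characters as closed invariant 1-forms on the groups.

\begin{lemma}\label{dual}
The group $\pi_2(Y,N)$ is finite if and only if $\cX=0$. For every nonzero
$(\chi,\psi)\in\cX$ there are $\ell\in\pi_1(\bJ)$ and $z\in\pi_1(K)$ with
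the same image in $\pi_1(\bG)$ such that $\int_\ell\chi\ne\int_z\psi$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the homology of
\[
\pi_1(K_o)\longrightarrow\pi_1(\bJ)\oplus\pi_1(K)\longrightarrow\pi_1(\bG),
\]
where the second map is the difference of the natural ones. The kernel of
$\pi_1(K_o)\to\pi_1(K)$ is $\pi_2(N)$, and its cokernel has finite index
in $\pi_1(N)$. The same holds for $\pi_1(\bJ)\to\pi_1(\bG)$ and $Y$. So
$\mathcal H$ contains $\operatorname{coker}(\pi_2(N)\to\pi_2(Y))$, and the
quotient is a subgroup of finite index in $\ker(\pi_1(N)\to\pi_1(Y))$.
Hence $\mathcal H$ is finite if and only if $\pi_2(Y,N)$ is.

Integration identifies the characters $\chi$ above with
$\Hom(\pi_1(\bJ),\CC)$, and similarly for $\bG$, $K$ and $K_o$. Thus
$\Hom(\mathcal H,\CC)$ is the space of pairs agreeing on $\lie k_o$,
modulo the pairs which come from a character of $\lie g_0^\CC$. The
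condition on $R_0$ selects one pair in each class, and so
$\cX=\Hom(\mathcal H,\CC)$.
\end{proof}

\begin{proposition}\label{elliptic}
Suppose that $\pi_2(Y,N)$ is infinite, and let $E=\CC/\Lambda$ be any
elliptic curve. Then there is a compact homogeneous CR-manifold $M$ over
$(N,Y)$, no finite covering of which is almost globalizable. It is a
principal $E$-bundle over a finite covering of $N$, and
$\codim M=\codim_YN$.
\end{proposition}

\begin{proof}
Take $(\chi,\psi)$, $\ell$ and $z$ as in Lemma \ref{dual}. Put
$\omega=\int_\ell\chi-\int_z\psi$, and choose $c\in\CC$ with
$c\omega\notin\QQ\Lambda$. Let $J'$ be the preimage of $J_0^\circ$ in the
universal cover $\widetilde G_0$. An element of $J'$ is represented by a
loop $u$ in $K$ followed by a path $v$ in $J_0$. Since
$\pi_1(J_0)=\pi_1(K_o)$ and $\chi=\psi$ on $\lie k_o$, the formula
$f=\int_u\psi+\int_v\chi$ defines a homomorphism $f:J'\to\CC$.

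Let $G=\widetilde G_0\times\CC$, where the second factor is complexified
by $w\mapsto(w,\bar w)\in\CC^2$. Define
\[
H=\{(x,w):x\in J',\ w-cf(x)\in\Lambda\},\qquad
\lie q=\{(\xi,c\chi(\xi),w'):\xi\in\bj,\ w'\in\CC\}.
\]
Then $H$ normalizes $\lie q$ and $\lie q\cap\lie g=\lie h$. The manifold
$M=G/H$ is a principal $E$-bundle over $G_0/J_0^\circ$. The algebra
$\lie q$ is an ideal of $\hl j=\bj\oplus\CC^2$, and $\lie q+\lie j=\hl j$.
So $M$ lies over $(N,Y)$ and has the stated codimension.

The lift of $\ell$ to the universal cover of $\bG$ ends at $\iota(z)$.
Thus $(\iota(z),c\int_\ell\chi,0)\in Q$, while $(z,c\int_z\psi)\in H$.
Consequently $\iota(H)Q$ contains the nondiscrete group
$\{e\}\times(\Lambda+\ZZ c\omega)\times\{0\}$. Hence $\hl h$ contains
$(0,1,0)$, which is not in $\lie q$. If $H$ is replaced by a subgroup of
finite index, the same argument applies to $m(\Lambda+\ZZ c\omega)$ for
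some $m\ge1$.
\end{proof}

\subsection{Roots of the isotropy group}\label{roots}

By the Borel--Tits theorem \cite[30.3]{Hu} there is a parabolic subgroup
$\bP\supset\bJ$ whose unipotent radical contains that of $\bJ$. Let
$\lie m$ be the centralizer of $\lie a$ in $\lie k$. Since the Lie algebra
$\lie p$ of $\bP$ contains $\lie a$, it contains a Borel subalgebra
$\lie b_{\lie m}$ of $\lie m^\CC$. Then $\lie t=\lie b_{\lie m}\cap\lie m$
is maximal Abelian in $\lie m$. We take roots with respect to
\[
\lie c=(\lie t+\lie a)^\CC\ \subset\
\lie b=\lie b_{\lie m}+(\lie a+\lie n)^\CC\ \subset\ \lie p .
\]
Root vectors and coroots are denoted by $e_\alpha$ and
$h_\alpha\in\lie a+i\lie t$. We call a simple root $\alpha$ \emph{marked}
if $e_{-\alpha}\notin\lie p$.

\begin{lemma}\label{weights}
The algebras $\bj$ and $\lie p$ have the same nonzero $\lie a$-weight
spaces. If $\alpha|_{\lie a}\ne0$ and $e_{\pm\alpha}\in\lie p$, then
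$e_{\pm\alpha}\in\bj$ and $h_\alpha\in\lie a+i(\lie t\cap\lie k_o)$.
\end{lemma}

\begin{proof}
The positive weight spaces make up $\lie n^\CC\subset\bj$. Both
$\bP/R_u(\bP)$ and the image of $\bJ$ in it are reductive, so in each of
them opposite weights have equal multiplicities. Hence they have the same
negative weight spaces. The Lie algebra of $R_u(\bP)$ lies in $\lie b$ and
has no negative weights, and the first claim follows. For the second,
write $h_\alpha=a+it$. Since $h_\alpha$ and $a$ are in $\bj$, so is $t$.
\end{proof}

Let $K_A$ be the connected subgroup of $K$ with Lie algebra $\lie m$, and
put
\[
N'=K_A.o\ \subset\ Y'=K_A^\CC.o .
\]
This is a projective model for a finite cover of $K_A$. It equals $(N,Y)$
if $G_0$ is compact. By Mostow's theorem \cite{Mo1}, $Y'$ is equivariantly
diffeomorphic to a vector bundle $K_A\times_CV$, where $C$ is a closed
subgroup of $K_A$ and $V$ is an orthogonal $C$-module. Thus
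$N'=K_A\times_C(C.v)$ for some $v\in V$.

\bigskip\noindent
{\bf Definition:} The \emph{slice orbit} of $(N,Y)$ is
$\Sigma=C^\circ.v\subset V$.

\bigskip\noindent
Since $Y'$ and $N'$ fiber over the same base,
$\pi_2(Y',N')=\pi_2(V,C.v)=\pi_1(\Sigma)$. The tangent spaces of $Y'$ and
$N'$ at $o$ are the zero weight spaces of $\lie a$ in $T_oY$ and $T_oN$.
Therefore
\begin{equation}\label{slice}
\codim_V\Sigma\le\codim_YN .
\end{equation}
Let $\cX_0\subset\cX$ consist of the pairs $(\chi,0)$ with $\chi=0$ on
$\lie j_0$.

\begin{lemma}\label{compactpart}
The space $\cX_0$ is zero if and only if $\pi_1(\Sigma)$ is finite.
\end{lemma}

\begin{proof}
Put $\bj'=\bj\cap\lie m^\CC$. For a compact group the normalization forces
$\psi=0$. So $\cX(N',Y')$ consists of the characters of $\bj'$ which
vanish on nilpotent elements and on $\lie m\cap\lie k_o$. By Lemma
\ref{dual} it suffices to show that restriction $\cX_0\to\cX(N',Y')$ is
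bijective.

The algebra $\bj$ is the direct sum of $\bj'$, $\lie a^\CC$ and the
nonzero weight spaces. Elements of $\cX_0$ vanish on all summands but the
first, which gives injectivity. Conversely, extend $\chi'\in\cX(N',Y')$ by
zero. The extension vanishes on $\lie j_0$ and on the Lie algebra of the
unipotent radical, because both are graded by $\lie a$. It is a character
provided that it kills the brackets of opposite nonzero weight spaces. By
Lemma \ref{weights} these brackets are spanned by root vectors in $\bj'$,
which are nilpotent, and by coroots in $\lie a+i(\lie t\cap\lie k_o)$.
\end{proof}

\subsection{Real flag manifolds and Shilov boundaries}

Let $S$ be a noncompact simple factor of $G_0$, and let $Z$ be a
positive-dimensional flag manifold of its complexification. Then $S$ has a
unique closed orbit $B$ in $Z$ \cite{W}. We call $(B,Z)$ a \emph{boundary}
in either of the following cases.
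\begin{itemize}
\item[(a)] $Z$ is the quotient by a parabolic subgroup defined over $\RR$.
Then $B$ is the real flag manifold.
\item[(b)] $S$ is of Hermitian type and $Z$ is the compact dual of its
bounded symmetric domain, for either of the two invariant complex
structures. Then $B$ is the Shilov boundary \cite{KW}.
\end{itemize}
We say that $(N,Y)$ \emph{fibers over} $(B,Z)$ if there is a
$\bG$-equivariant map $Y\to Z$. Such a map takes $N$ onto $B$.

In case (b), the closure of the domain lies in the Harish-Chandra cell
$W\subset Z$. This is a vector space on which $K$ acts linearly. The trace
$\psi_Z$ of $\lie k$ on $W$ is nonzero and spans the characters of
$\lie k\cap\lie s$. It changes sign with the complex structure. If
$\chi_Z$ is the trace of the isotropy representation on $T_bZ$ at a point
$b\in B$, then linearity of the action on $W$ shows that
\begin{equation}\label{shilov}
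\chi_Z=\psi_Z\quad\text{on the isotropy algebra }\lie k_b .
\end{equation}

\begin{proposition}\label{boundary}
If $(N,Y)$ fibers over a boundary, then $\cX\ne0$. If it does not, then
$\cX=\cX_0$.
\end{proposition}

\begin{proof}
Suppose that it does, and let $\chi_Z$ be the trace of $\bj$ on the
tangent space of $Z$ at the image of $o$. In case (a) this character is
real on $\lie j_0$, hence zero on $\lie k_o$, and it is nonzero on
$\lie a$. So $0\ne(\chi_Z,0)\in\cX$. In case (b) we have
$0\ne(\chi_Z,\psi_Z)\in\cX$ by (\ref{shilov}).

Now suppose that there is no such fibration. As in the Satake diagram,
call a simple root \emph{black} if it vanishes on $\lie a$ and
\emph{white} otherwise. Let $\sigma$ be the involution of the white roots
given by the arrows. The roots $\alpha$ and $\sigma\alpha$ have the same
length and the same restriction to $\lie a$. Hence for $\nu\in\lie c^*$
\begin{equation}\label{real}
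\nu|_{\lie t}=0\ \Longrightarrow\
\nu(h_\alpha)=0\ \ (\alpha\text{ black}),\quad
\nu(h_\alpha)=\nu(h_{\sigma\alpha})\ \ (\alpha\text{ white}).
\end{equation}
The standard parabolic subgroup whose marked roots are $\alpha$ and
$\sigma\alpha$ is defined over $\RR$. It does not contain $\bP$, so
\emph{every $\sigma$-orbit contains an unmarked root}.

Let $(\chi,\psi)\in\cX$. Define $\mu\in\lie c^*$ by $\mu=\chi$ on $\lie a$
and $\mu=\psi$ on $\lie t$. We claim that $\mu=0$. It vanishes on the
center of $\lie g_0$. It vanishes on the black coroots, because they lie
in $[\lie m,\lie m]^\CC$. If $\alpha$ is white and unmarked, then Lemma
\ref{weights} gives $\mu(h_\alpha)=\chi(h_\alpha)=0$. We treat the
remaining white roots in one simple factor $\lie s$ at a time.

If $\lie s$ is not Hermitian, then $\lie k\cap\lie s$ is semisimple and
$\psi$ vanishes on it. So (\ref{real}) applies to $\mu$ on this factor,
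and $\mu$ kills all of its white coroots.

If $\lie s$ is Hermitian, its two compact duals $Z_\pm$ are the quotients
by the maximal parabolic subgroups of two simple roots $\beta_\pm$, which
may coincide. By assumption both roots are unmarked. The base points of
$Z_\pm$ are fixed by $\lie a+\lie n$, so they lie on the closed orbits.
Their isotropy characters $\chi_\pm$ are negative multiples of the
fundamental weights of $\beta_\pm$. By (\ref{shilov}), $\chi_++\chi_-$
vanishes on $\lie t$. Hence, by (\ref{real}), $\{\beta_+,\beta_-\}$ is a
$\sigma$-invariant set of white roots. Again by (\ref{shilov}), there is a
constant $r$ such that $\mu-r\chi_+$ vanishes on $\lie t\cap\lie s$. For
white roots $\alpha\ne\beta_\pm$ of $\lie s$, (\ref{real}) now gives
$\mu(h_\alpha)=\mu(h_{\sigma\alpha})$, and one of these numbers is zero.
This proves the claim.

Thus $\chi=0$ on $\lie a$. Also $\psi=0$ on $\lie t$, and therefore on
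$\lie m$. It remains to show that $\psi=0$, since $\chi$ then vanishes on
$\lie j_0=\lie k_o+\lie a+\lie n$. The algebra
$\lie k^\CC=\lie m^\CC+(1+\theta)\lie n^\CC$ is generated by $\lie m^\CC$
and the elements $y_\alpha=(1+\theta)e_\alpha$ with $\alpha$ white. This
follows by induction on the height of restricted roots from
\[
[(1+\theta)\xi,(1+\theta)\eta]
=(1+\theta)[\xi,\eta]+(1+\theta)[\theta\xi,\eta].
\]
The element $y_\alpha$ has $\lie t$-weight $\alpha|_{\lie t}$, so
$\psi(y_\alpha)=0$ unless $\alpha|_{\lie t}=0$. In the latter case
$\sigma\alpha=\alpha$, so $\alpha$ is unmarked, and $e_\alpha$ can be
taken to be real. By Lemma \ref{weights} the nilpotent elements $e_\alpha$
and $\theta e_\alpha\in\CC e_{-\alpha}$ lie in $\bj$. Hence
$y_\alpha\in\lie k_o$ and $\psi(y_\alpha)=\chi(y_\alpha)=0$.
\end{proof}

\subsection{Conditions for globalization}

\begin{theorem}\label{models}
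For a projective model $(N,Y)$ of any codimension the following are
equivalent.
\begin{enumerate}
\item Every compact homogeneous CR-manifold over $(N,Y)$ is almost
globalizable.
\item This is true of those which have the same codimension as $N$.
\item The group $\pi_2(Y,N)$ is finite.
\item The pair $(N,Y)$ fibers over no boundary, and its slice orbit has
finite fundamental group.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition \ref{elliptic} shows that (2) implies
(3), and Theorem \ref{main} that (3) implies (1). Both (3) and (4) are
equivalent to $\cX=0$, by Lemmas \ref{dual} and \ref{compactpart} and
Proposition \ref{boundary}.
\end{proof}

\section{Codimension at most two}

\subsection{The list of exceptions}

In low codimension the usual orbit in projective space can serve as the
model.

\begin{lemma}\label{usual}
If $\codim M\le2$, then $M$ lies over $(G.x_0,\widehat G.x_0)$.
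\end{lemma}

\begin{proof}
Let $\bJ$ be the group constructed in Proposition \ref{base}, let
$\bJ_1\supset\bJ$ be the stabilizer of $x_0$ in $\bG$, and put
$\hl j_1=\rho^{-1}(\bj_1)$. This is the normalizer of $\lie q$. It is
enough to show that $\bj=\bj_1$.

Suppose not. Formula (\ref{codim}) also holds for $\bJ_1$. It forces
$\dim_\CC\hl j_1/\hl j=1$, $\hl j=\lie q+\lie j$ and $N=\bG/\bJ_1$. So
$\bJ_1$ is parabolic, and we choose roots as in \S\ref{roots} with
$\bJ_1$ in place of $\bP$. Since
$\bj\supset\lie j_0^\CC\supset\lie c+\lie n^\CC$, we have
$\bj_1=\bj\oplus\CC e_\gamma$ for a root $\gamma$.

The character of $\hl j$ on the line $\hl j_1/\hl j$ is nonzero and
vanishes on $\lie q$. It therefore takes all complex values on $\lie j$.
As $\lie k_o+\lie n$ acts on this line by imaginary numbers,
$\gamma|_{\lie a}\ne0$. Since $e_\gamma\notin\lie n^\CC$, it follows that
$e_{-\gamma}\in\lie n^\CC$. Let $\xi\in\hl j$ be the bracket of lifts of
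$e_{\gamma}$ and $e_{-\gamma}$ to $\hl j_1$. Its trace is $0$ on
$\hl j_1/\lie q$ and $2$ on $\hl j_1/\hl j$. So
$\hl j/\lie q\cong\lie j/\lie h$ is not unimodular. This is impossible,
because $J^\circ/H^\circ$ has a discrete cocompact subgroup.
\end{proof}

\begin{theorem}\label{codim2}
Let $M=G/H$ be a compact homogeneous CR-manifold of codimension at most
two, and let $N\subset Y=\widehat G.x_0$ be the base of its
$\lie g$-anticanonical fibration. Then $M$ is almost globalizable unless
one of the following holds.
\begin{enumerate}
\item The pair $(N,Y)$ fibers over one of
\[
S^{2n-1}\subset\PP_n\ \ (n\ge1),\qquad S^2\subset\PP_1\times\PP_1,\qquad
\PP_2(\RR)\subset\PP_2,
\]
on which $G$ acts as $\SU(1,n)$, $\SL_2(\CC)$ and $\SL_3(\RR)$,
respectively.
\item The slice orbit is a circle, a product $S^1\times S^k$, or a
principal orbit of $\SO_2\times\SO_p$ in $\RR^2\otimes\RR^p$ with $p\ge3$.
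\end{enumerate}
Conversely, over every projective model with one of these properties there
is a compact homogeneous CR-manifold, of the same codimension as the
model, no finite covering of which is almost globalizable.
\end{theorem}

\begin{proof}
By Lemma \ref{usual}, Theorem \ref{models} and Proposition \ref{elliptic},
we only have to list the boundaries, and the slice orbits with infinite
fundamental group, which can occur when $\codim_YN\le2$.

If $(N,Y)$ fibers over $(B,Z)$, then $\codim_ZB\le2$. For a real flag
manifold this means $\dim_\CC Z\le2$. So $Z$ is $\PP_1$,
$\PP_1\times\PP_1$ or $\PP_2$, with the groups indicated. The codimension
of the Shilov boundary of an irreducible domain of rank $r$ is the
dimension of the cone in its realization as a Siegel domain \cite{KW}.
This is at least $r(r+1)/2$, so $r=1$ and the domain is a ball.

By (\ref{slice}), $\Sigma$ is a point, a sphere, or a homogeneous
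hypersurface in a sphere. Such hypersurfaces are the principal isotropy
orbits of symmetric spaces of rank two \cite{HL}, and the multiplicities
of their principal curvatures are listed in \cite{TT}. If all
multiplicities are at least two, then the focal set has codimension at
least three. Its complement retracts onto $\Sigma$, which is thus simply
connected. The hypersurfaces with a multiplicity one are those in (2),
together with finite quotients of $\SO_3$ and $\SO_4$. Exactly the former
have infinite fundamental group.
\end{proof}

\noindent
{\bf Remark.} The orbits in (2) occur for the complexifications of the
symmetric spaces $S^2$, $S^2\times S^{k+1}$ and
$\SO_{p+2}/(\SO_2\times\SO_p)$. These are spaces in which \cite{GH}
locates the affine quadric, and (2) is a precise form of that exception.

The spheres in (1) do not appear in \cite[Theorem 5.7]{GH}. For $S^1$ and
$S^2$ one can take $\psi=0$ in Proposition \ref{elliptic}, so that the
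linear group $G_0\times\CC$ acts. If the group is kept fixed, these two
cases must therefore be excluded even under the assumption
$G\subset\widehat G$ made there. For instance, $\SL_2(\RR)\times\CC$ acts
on $S^1\times E$ by
\[
(g,u).(x,w)=\bigl(gx/|gx|,\ w+u+c\log|gx|\bigr),
\]
and the period group contains $\Lambda+2\pi ic\,\ZZ$.

\subsection{A hypersurface which no group globalizes}

In the last example the obstruction disappears if $\SL_2(\RR)$ is replaced
by $\SO_2$. We now show that in general a change of group does not help.

Regard $s=\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$ as a
left-invariant complex vector field on $\SU_2$, and note that
$\exp(2\pi is)=e$ in $\SL_2(\CC)$. The structure $T^{0,1}=\CC s$ makes
$\SU_2$ a Rossi sphere $\mathcal R$. It is strictly pseudoconvex and not
spherical, so by Cartan \cite{Ca} its connected automorphism group
consists of the left translations.

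Let $F\cong S^3\times S^3$ be a Calabi--Eckmann threefold. It is a
holomorphic principal bundle over $\PP_1\times\PP_1$ whose group is an
elliptic curve $E=\CC/\Lambda$. Let $\zeta$ be the holomorphic vector field
generating the action of $E$. It commutes with the action of
$\SL_2(\CC)^2$, whose subgroup $\SU_2^2$ is transitive. Every holomorphic
vector field on $F$ descends to the base, since the fibers are compact and
connected, and the vertical ones are constant multiples of $\zeta$. So
these fields form the algebra
$\lie{sl}_2\oplus\lie{sl}_2\oplus\CC\zeta$.

For $c\in\CC$ let $M_c$ be the manifold $\SU_2\times F$ with
\[
T^{0,1}M_c=T^{0,1}F\oplus\CC(s+c\zeta).
\]
This is a CR-structure of hypersurface type which is invariant under the
transitive action of $\SU_2^3$. (Left-invariant hypersurface structures on
compact groups are classified in \cite{CK}.)

\begin{theorem}\label{example}
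If $2\pi ic\notin\QQ\Lambda$, then the simply connected hypersurface $M_c$
is not almost globalizable for any transitive connected Lie group of
CR-automorphisms.
\end{theorem}

\begin{proof}
Suppose that for some such group $G$, taken simply connected, the
universal map $\varphi$ has finite fibers. Since $M_c$ is compact and
simply connected, a maximal compact subgroup $K$ of $G$ is transitive
\cite{Mon}. It is simply connected and semisimple. The leaves of the Levi
kernel are the copies of $F$, and the leaf space is $\mathcal R$. Hence
$K=\SU_2\times K_2$, where the first factor acts on $\mathcal R$ by left
translations. The second acts trivially on $\mathcal R$ and transitively
on the leaf $F=\{e\}\times F$.

For $g\in\SU_2$ write $g.(e,x)=(g,A(g)x)$, where
$A:\SU_2\to\operatorname{Aut}(F)^\circ$ is smooth. Pull back the
CR-structure by the diffeomorphism $(g,x)\mapsto g.(e,x)$. The action of
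$K$ becomes the product action, and the structure becomes
\[
T^{0,1}F\oplus\CC(s+\eta),\qquad\eta=c\zeta-\vartheta(s).
\]
Here $\vartheta=A^{-1}dA$ is viewed as a 1-form with values in the
holomorphic vector fields on $F$. By invariance, $\eta$ is independent of
$g$ and is fixed by $K_2$. Its projection to $\PP_1\times\PP_1$ has a zero
and therefore vanishes identically. So $\eta=c'\zeta$ with $c'$ constant.
By the Maurer--Cartan equation the $\zeta$-component of $\vartheta$ is
closed, and hence equal to $du$ for a function $u$ on $\SU_2$. Thus
$s(u)=c-c'$, and integration against Haar measure gives $c'=c$.

The group $K_2^\CC$ acts holomorphically on the compact manifold $F$, and
$\varphi|_F$ is equivariant for this action. Fix $x\in F$ and choose
$y\in\lie k_2^\CC$ whose holomorphic vector field agrees with $\zeta$ at
$x$. Since the two fields commute, $\exp(ty).x$ is the translate of $x$ by
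the class of $t$ in $E$. The element $s+cy$ of $\lie k^\CC$ induces a
$(0,1)$-vector at $(e,x)$, so its complex one-parameter group fixes
$\varphi(e,x)$. Therefore so does
\[
\exp\bigl(2\pi ik(s+cy)\bigr)=\exp(2\pi ikc\,y),\qquad k\in\ZZ .
\]
Hence $\varphi$ is constant on the translates of $x$ by the classes of
$2\pi ikc$. These are infinitely many points, a contradiction.
\end{proof}

A compact homogeneous complex manifold is its own globalization, because
its automorphism group is a complex Lie group. So the codimension in
Theorem \ref{example} is the smallest possible. The theorem also shows
that the tori in Theorem \ref{main}(1) cannot be replaced by points.

\begin{thebibliography}{AMN}

\bibitem[AHR]{AHR} H. Azad, A. Huckleberry and W. Richthofer,
\emph{Homogeneous CR-manifolds}, J. Reine Angew. Math. 358 (1985),
125--154.

\bibitem[AMN]{AMN} A. Altomani, C. Medori and M. Nacinovich,
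\emph{Reductive compact homogeneous CR manifolds}, Transform. Groups 18
(2013); arXiv:1106.2779.

\bibitem[Ca]{Ca} \'E. Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme
des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura
Appl. (4) 11 (1932), 17--90.

\bibitem[CK]{CK} J.-Y. Charbonnel and H. Ouna\"\i es Khalgui,
\emph{Classification des structures CR invariantes pour les groupes de Lie
compacts}, J. Lie Theory 14 (2004), 165--198.

\bibitem[Da]{Da} S. G. Dani, \emph{A simple proof of Borel's density
theorem}, Math. Z. 174 (1980), 81--94.

\bibitem[Ge]{Ge} A. Geng, \emph{When are radicals of Lie groups
lattice-hereditary?}, New York J. Math. 21 (2015), 321--331.

\bibitem[GH]{GH} B. Gilligan and A. Huckleberry, \emph{Fibrations and
globalizations of compact homogeneous CR-manifolds}, Izv. Math. 73 (2009).
Statements and numbering are quoted from arXiv:math/0702734.

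\bibitem[Go]{Go} V. V. Gorbatsevich, \emph{On lattices in Lie groups of
general type and some applications}, Izv. Math. 89 (2025), 681--700.

\bibitem[HL]{HL} W.-Y. Hsiang and H. B. Lawson, \emph{Minimal submanifolds
of low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Linear Algebraic Groups},
Springer, 1975.

\bibitem[KW]{KW} A. Kor\'anyi and J. A. Wolf, \emph{Realization of
hermitian symmetric spaces as generalized half-planes}, Ann. of Math. 81
(1965), 265--288.

\bibitem[KZ]{KZ} W. Kaup and D. Zaitsev, \emph{Non-embeddable CR-manifolds
of higher codimension}, J. Reine Angew. Math. 569 (2004), 1--12.

\bibitem[Mon]{Mon} D. Montgomery, \emph{Simply connected homogeneous
spaces}, Proc. Amer. Math. Soc. 1 (1950), 467--469.

\bibitem[Mo1]{Mo1} G. D. Mostow, \emph{On covariant fiberings of Klein
spaces I, II}, Amer. J. Math. 77 (1955), 247--278, and 84 (1962),
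466--474.

\bibitem[Mo2]{Mo2} G. D. Mostow, \emph{Arithmetic subgroups of groups with
radical}, Ann. of Math. 93 (1971), 409--438.

\bibitem[R]{R} W. Richthofer, \emph{Homogene CR-Mannigfaltigkeiten},
Dissertation, Ruhr-Universit\"at Bochum, 1985.

\bibitem[Ro]{Ro} H. Rossi, \emph{Attaching analytic spaces to an analytic
space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis
(Minneapolis, 1964), Springer, 1965, 242--256.

\bibitem[TT]{TT} R. Takagi and T. Takahashi, \emph{On the principal
curvatures of homogeneous hypersurfaces in a sphere}, Differential
Geometry (in honor of K. Yano), Kinokuniya, 1972, 469--481.

\bibitem[W]{W} J. A. Wolf, \emph{The action of a real semisimple group on a
complex flag manifold I}, Bull. Amer. Math. Soc. 75 (1969), 1121--1237.

\end{thebibliography}
\end{document}
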